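\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{mathrsfs}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TA}{\mathbb{A}}
\newcommand{\TB}{\mathbb{B}}
\newcommand{\down}{\mathscr{D}}
\newcommand{\haut}{\operatorname{ht}}
\newcommand{\nz}{\operatorname{nz}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flag}{\mathsf{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Transmuted partners and flag polytopes for all arbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton attached a poset of lattice points to every arbor. For the
  arbors of types $\TA$ and $\TB$, he proved that this poset is a
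  transmuted partner of a lattice of noncrossing partitions. We
  construct a transmuted partner for every arbor and compute its
  whole flag $f$-vector. We also construct, for every arbor, a flag
  simple polytope having the predicted $F$-triangle and a nonnegative
  Gamma-triangle, whose skeleton is the Hasse diagram of a
  congruence-uniform lattice. For corollas, this proves two
  conjectures on Hochschild polytopes. One part of the expected
  picture is false: the partner cannot always be a lattice.
\end{abstract}

\section*{Introduction}

An \textit{arbor} $t$ of size $n$ is a rooted tree whose vertices are
the blocks of a partition of $[n]=\{1,\ldots,n\}$. Write $\down(v)$
for the union of a vertex $v$ and its descendants. The poset $P_t$ of
\cite{Cha} consists of the vectors $a\in\NN^n$ such that
$\sum_{i\in\down(v)}a_i\le|\down(v)|$ for all $v$, compared
coordinate-wise. Two graded posets are \textit{transmuted partners} if
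they have the same Zeta polynomial and their $M$-triangles are
exchanged by the substitution
\[
  (X,Y)\longmapsto\Bigl(\frac{1-Y}{1-XY},\,1-XY\Bigr).
\]
The various triangles are recalled in Appendix~\ref{app:triangles}.

The main results of \cite{Cha} give a partner of $P_t$ when $t$ is a
path of singletons (type $\TA$) or a single vertex (type $\TB$). Our
first theorem removes every restriction on $t$.

For a bounded graded poset $N$, consider Ehrenborg's flag function
\cite{Ehr},
\[
  \flag_N(z_1,\ldots,z_u)=
  \sum_{\hat0=x_0\le x_1\le\cdots\le x_u=\hat1}\ \prod_{k=1}^u
  z_k^{\rk x_k-\rk x_{k-1}},
\]
which encodes the flag $f$-vector. Let $B_t$ be the set of elements of
$P_t$ with sum $n$. Put $e_b=e_{b_1}\cdots e_{b_n}$, where $e_k$ is
the elementary symmetric function.

\begin{theorem}\label{main1}
  For every arbor $t$ of size $n$, the poset $N_t$ defined in
  Section~\ref{sec:poset} is bounded and graded of rank $n$, and
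  \begin{equation}\label{eq:flag}
    \flag_{N_t}=\sum_{b\in B_t}e_b .
  \end{equation}
  It is a transmuted partner of $P_t$.
\end{theorem}

Our second theorem provides the accompanying polytope. A simple
polytope is \textit{flag} if its dual simplicial complex is flag.

\begin{theorem}\label{main2}
  For every arbor $t$ of size $n$, there is a flag simple polytope
  $\Phi_t$ of dimension $n$, obtained from the cube by truncating
  faces of codimension $2$, with the following properties.
  \begin{enumerate}
  \item Its vertices are indexed by $P_t$. Its skeleton, oriented by a
    linear form, is the Hasse diagram of a congruence-uniform lattice
    $\Lambda_t$. The vertex $a$ has as many lower covers as it has
    non-zero coordinates.
  \item Its $F$-triangle at the bottom vertex converts into the
    $M$-triangle of $N_t$, which is the transmuted $M$-triangle of
    $P_t$.
  \item The corresponding Gamma-triangle is nonnegative.
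  \end{enumerate}
\end{theorem}

Sections~\ref{sec:notation} and~\ref{sec:poset} build $N_t$, and
Section~\ref{sec:invariants} computes its invariants.
Section~\ref{sec:polytope}, which uses from these only a symmetry of
the $M$-triangle, deals with $\Phi_t$. In
Section~\ref{sec:corollas} we specialize to corollas.

\subsection{Motivation}

The introduction of \cite{Cha} lists three expectations about a
general arbor, of decreasing strength.

The weakest says that the $h$-vector of $t$, which counts $P_t$ by
number of non-zero coordinates, is that of a simple polytope.
Thawinrak \cite{Tha} proved this in the wider setting of the preorders
of \cite{AC}, by means of the $g$-theorem. The $\gamma$-positivity of
the $h$-vector is due to Zhong \cite{Zho} and to Thawinrak \cite{Tha}.
Athanasiadis and Chapoton ask for a flag polytope
\cite[Conjecture~5.1(d)]{AC}, and report that this is known for linear
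arbors. Theorem~\ref{main2} gives one for all arbors.

The intermediate expectation asks for a polytope with a prescribed
$F$-triangle, and further predicts that it is flag with a nonnegative
Gamma-triangle. Theorem~\ref{main2} proves all of this.

The strongest asks for a congruence-uniform lattice, drawn on a simple
polytope, whose core-label-order is a lattice and a transmuted partner
of $P_t$. As stated, this is false: for the corolla of size $3$, no
lattice at all is a partner (Proposition~\ref{no_lattice}). So the
word ``poset'' in Theorem~\ref{main1} cannot be improved. For corollas
we show that $N_t$ is the core-label-order of the dual of $\Lambda_t$.
We do not claim this for other arbors, and we do not know whether a
partner can always be obtained as a core-label-order.

\subsection{Further remarks}

The model for \eqref{eq:flag} is Stanley's formula for the flag
function of noncrossing partitions in terms of parking functions
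\cite{Sta}; see also \cite{SS} for shuffle posets. By \cite{Sta} in
type $\TA$ and by Reiner's chain enumeration \cite{Rei} in type $\TB$,
the noncrossing partition lattices satisfy \eqref{eq:flag}. We show
that every bounded graded poset satisfying \eqref{eq:flag} is a
partner of $P_t$, so the two partnerships of \cite{Cha} follow again.
In these types $N_t$ has the same flag $f$-vector as the classical
lattice, but need not be isomorphic to it.

Several ingredients are borrowed. The elements of $N_t$ are the
matchable pairs, which were used to compute $h$-vectors in
\cite{OT,Tha,Zho}; what is new is the order on them.
Lemma~\ref{count} is an instance of Oh's correspondence \cite{Oh}. Our
standard assignments follow the greedy rule for transportation
problems \cite{Hof}. Truncations of cubes along faces of codimension
$2$ are studied in \cite{BV}, and Combe \cite{Com} built the
Hochschild lattices by interval doubling. The generating series
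conjectured in \cite{Cha} for corollas were proved by Liu and Tang
\cite{LT}.

\section{Notations and basic properties}\label{sec:notation}

We write $a(S)=\sum_{i\in S}a_i$, $\haut(a)$ for the sum of all
coordinates, and $\nz(a)$ for the number of non-zero ones. The
indicator vector of $S$ is $\un_S$, and $\eps_i=\un_{\{i\}}$.

Arbors are labelled in \textit{postorder}: each $\down(v)$ is an
interval of integers, of which $v$ is a final segment. For $c\in v$,
put $\down(c)=\down(v)$. Then
\begin{equation}\label{eq:nested}
  c\le c' \text{ and } \down(c)\cap\down(c')\ne\emptyset
  \quad\Longrightarrow\quad \down(c)\subseteq\down(c').
\end{equation}
The \textit{successor} $c^+$ of an element $c\ne n$ of $v$ is $c+1$ if
$c\neq\max v$, and is the minimum of the parent of $v$ otherwise. The
iterated successors of $c$ are the $c'>c$ such that $c\in\down(c')$.

Our running example has root $\{3,4\}$ and two leaves $\{1\}$ and
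$\{2\}$. There $1^+=2^+=3$ and $3^+=4$.

For $I\subseteq[n]$, let
\[
  B_t(I)=\{a\in\NN^n : \haut(a)=|I|,\
  a(\down(v))\le|I\cap\down(v)| \text{ for all } v\}.
\]
Thus $B_t=B_t([n])$. Directly from the inequalities, for $a\in\NN^n$
and $S\subseteq[n]$,
\begin{equation}\label{eq:shift}
  a+\un_S\in B_t\iff a\in B_t([n]\setminus S).
\end{equation}

An \textit{assignment} of $I$ is a map $\sigma:I\to[n]$ such that
$r\in\down(\sigma(r))$ for all $r$. We call the elements of the source
\textit{rows} and those of the target \textit{columns}. The
\textit{content} of $\sigma$ is the vector $(|\sigma^{-1}(c)|)_c$. An
\textit{inversion} is a pair of rows $(r,r')$ such that
\[
  r<r',\qquad \sigma(r)>\sigma(r'),\qquad r\in\down(\sigma(r')).
\]
An assignment without inversion is \textit{standard}.

\begin{lemma}\label{standard}
  The content of every assignment of $I$ belongs to $B_t(I)$. Every
  $a\in B_t(I)$ is the content of exactly one standard assignment.
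\end{lemma}
\begin{proof}
  Rows sent into $\down(v)$ belong to $\down(v)$, which gives the
  first claim. An assignment with content $a$ is standard exactly
  when, for $c=1,\ldots,n$ in turn, column $c$ receives the $a_c$
  smallest elements of $I\cap\down(c)$ that are still unused. By
  \eqref{eq:nested}, the elements of $\down(c)$ used before this turn
  are those given to the columns $c'<c$ of $\down(c)$. So the
  inequalities defining $B_t(I)$ say precisely that enough rows are
  available at every turn.
\end{proof}

All this applies to an arbor labelled in postorder by any totally
ordered set, and component by component to a forest of such arbors.

\section{The poset of matchable pairs}\label{sec:poset}

A pair $x=(I,J)$ of subsets of $[n]$ is \textit{matchable} if
$\un_J\in B_t(I)$. Let then $m_x:J\to I$ be the inverse of the
standard assignment with content $\un_J$. It is increasing on
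$J\cap v$ for each vertex $v$.

Let us say that $c\in J$ is \textit{linked} to $c^+$ in the two
following cases:
\begin{itemize}
\item $c^+$ lies in the same vertex as $c$, and $c^+\in J$;
\item $c^+$ lies in the parent vertex, this whole vertex is contained
  in $J$, and $m_x(c)<m_x(c^+)$.
\end{itemize}
The links form a rooted forest on $J$. The \textit{initial run} of a
vertex $v$ is the longest initial segment of $v$ contained in $J$.
Contracting every non-empty initial run into one vertex, and keeping
the other elements of $J$ as singletons, gives a forest of arbors
$t_x$ on $J$. We write $\down_x$ for the operator $\down$ of $t_x$,
and note that $\down_x(c)\subseteq\down(c)$. Finally, let
\[
  G_x=\{(m_x(d),c): c\in J,\ d\in\down_x(c)\}\subseteq I\times J .
\]

The set $G_x$ projects onto $I$ and $J$, so it determines $x$. We
define $N_t$ to be the set of matchable pairs, ordered by
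\[
  x'\le x\iff G_{x'}\subseteq G_x ,
\]
and we put $\rk(I,J)=|I|$. The minimum is $(\emptyset,\emptyset)$. The
maximum is $([n],[n])$, whose forest is $t$ itself.

In the running example, take $I=\{1,2,3\}$. For $J=\{1,3,4\}$, the map
$m_x$ sends $1,3,4$ to $1,2,3$, and $t_x$ has root $\{3,4\}$ and leaf
$\{1\}$. For $J=\{2,3,4\}$, it sends $2,3,4$ to $2,1,3$. So $2$ is not
linked to $3$, and $t_x$ has two components.

\subsection{Lower intervals}

Every component of $t_x$ comes from a connected part of the tree of
successors, so the natural order on it is a postorder. Successors in
$t_x$ are given by the links.

Moreover, \textit{$m_x$ is increasing on every component}. Indeed, it
increases along links. If $c<c'$ and $c'$ is not an iterated successor
of $c$, then the interval $\down(c)$ precedes the interval
$\down(c')$, so that $m_x(c)<m_x(c')$.

Let us say that an assignment $\sigma$ of $I'\subseteq I$ is
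\textit{along} $G_x$ if $(r,\sigma(r))\in G_x$ for all $r$. Through
$m_x$, this is the same thing as an assignment of $m_x^{-1}(I')$ for
the forest $t_x$. In particular $B_{t_x}\subseteq B_t(I)$, vectors on
$J$ being extended by zero.

\begin{lemma}\label{along}
  Let $I'\subseteq I$ and $a\in B_{t_x}(m_x^{-1}(I'))$. The standard
  assignments with content $a$ for $t_x$ and for $t$ coincide through
  $m_x$. In particular, the latter is along $G_x$.
\end{lemma}
\begin{proof}
  Write $m=m_x$. Let $\sigma$ be the assignment of $I'$ that is
  standard for $t_x$, and suppose that $(r,r')$ is an inversion for
  $t$. Put $c=\sigma(r)$, $c'=\sigma(r')$ and $d=m^{-1}(r)$. Let
  $\bar c$ and $\bar c'$ be the maxima of the vertices of $t_x$
  containing $c$ and $c'$. These vertices are intervals of integers
  and $c'<c$, so $\bar c'\le\bar c$.

  We have $r<r'\le m(\bar c')$ and $r\in\down(\bar c')$. As $m^{-1}$
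  has no inversion, this forces $d\le\bar c'$. The sets $\down(d)$,
  $\down(\bar c')$ and $\down(\bar c)$ all contain $r$. By
  \eqref{eq:nested}, $\bar c'$ is therefore on the path of successors
  from $d$ to $\bar c$. This path consists of links, because
  $d\in\down_x(c)$. Hence $d\in\down_x(c')$, and $(r,r')$ gives an
  inversion for $t_x$. This is a contradiction.
\end{proof}

\begin{proposition}\label{interval}
  The elements $x'\le x$ are the pairs $(I',J')$ with $I'\subseteq I$
  and $J'\subseteq J$ such that $(m_x^{-1}(I'),J')$ is matchable for
  $t_x$. For such a pair, the forest $t_{x'}$ is the same whether it
  is computed in $t$ or in $t_x$. The interval $[\hat0,x]$ is
  isomorphic to the product of the posets $N_s$ over the components
  $s$ of $t_x$.
\end{proposition}
\begin{proof}
  If $G_{x'}\subseteq G_x$, then $m_{x'}^{-1}$ is along $G_x$, so the
  condition holds. Conversely, assume the condition. Then $x'$ is
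  matchable for $t$, and by Lemma~\ref{along} the two computations
  give the same bijection $m'=m_{x'}$, through $m=m_x$. Let us compare
  the forests.

  Consecutive elements of $J'$ in one vertex $v$ of $t$ are linked in
  both computations. Indeed, in $t_x$ they either share a vertex or
  are linked singletons, and $m'$ is increasing on $J'\cap v$. The
  initial run of $J'$ in $v$ is also the initial run of $J'$ inside
  the initial run of $J$. The other vertices of $t_x$ in $v$ are
  singletons. So the contractions agree as well.

  Let now $c^+=\min v$ with $c\notin v$. In $t$, the pair $x'$ has a
  link from $c$ when $c\in J'$, $v\subseteq J'$ and $m'(c)<m'(c^+)$.
  In $t_x$ one requires in addition that $m(c)<m(c^+)$. Let us show
  that this is automatic. The set $m'(v)$ consists of $|v|$ elements
  of $m(\down_x(v))$, and the $|v|$ largest such elements form $m(v)$.
  Therefore
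  \[
    m(c^+)\ge m'(c^+)>m'(c)\ge\min\down(c).
  \]
  If $m(c^+)\notin\down(c)$, then $m(c^+)>\max\down(c)\ge m(c)$. If
  $m(c^+)\in\down(c)$, then $m(c)<m(c^+)$ because $m^{-1}$ has no
  inversion.

  The two forests are thus equal. So the two sets $G_{x'}$ agree
  through $m$, which gives $G_{x'}\subseteq G_x$ and the last
  statement.
\end{proof}

\subsection{Cells}

\begin{proposition}\label{cells}
  For every $I\subseteq[n]$, the set $B_t(I)$ is the disjoint union of
  the sets $B_{t_x}$ over the matchable pairs $x=(I,J)$.
\end{proposition}

The pair $x$ such that $a\in B_{t_x}$ will be called the \textit{cell}
of $(I,a)$. In the running example with $I=\{1,2,3\}$, the $12$ points
of $B_t(I)$ split as $1+1+7+3$, for $J=123$, $124$, $134$ and $234$.

\begin{proof}
  We use induction on the number of vertices. Let $v$ be the root. Let
  $t_k$ be its sub-trees, with roots $w_k$, and put $n_k=\max w_k$.

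  Fix $a\in B_t(I)$, with standard assignment $\sigma$. Put
  $R=\sigma^{-1}(v)$ and $q=|R|=a(v)$. Let $R_1$ consist of the
  $\min(q,|v|)$ largest elements of $R$, and let $R_0=R\setminus R_1$.
  Note that $I\cap v\subseteq R_1$. Put
  $I_k=(I\cap\down(w_k))\setminus R_1$. Define an assignment
  $\sigma_k$ of $I_k$ for $t_k$ by $\sigma_k(r)=n_k$ if $r\in R_0$ and
  $\sigma_k(r)=\sigma(r)$ otherwise, and let $a^k$ be its content.

  Finally, let $J_v=v$ if $q\ge|v|$. If $q<|v|$, let $J_v$ be the
  subset of $v$ attached to the restriction of $a$ by
  Lemma~\ref{one_vertex}. In both cases $|J_v|=|R_1|$.

  \smallskip
  \textit{Uniqueness.} Suppose that $a\in B_{t_x}$ with $x=(I,J)$. By
  Lemma~\ref{along}, $\sigma$ is along $G_x$.

  If $v\not\subseteq J$, no link enters $v$ from a sub-tree. Then
  $R=m_x(J\cap v)$, so $q<|v|$, and $J\cap v=J_v$ by
  Lemma~\ref{one_vertex}. If $v\subseteq J$, the rows of $m_x(v)$ must
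  be sent to $v$, and they are the largest rows that can be. So
  $q\ge|v|$ and $R_1=m_x(v)$. In both cases $J\cap v=J_v$ and
  $m_x(J_v)=R_1$.

  Hence $x_k=(I_k,J\cap\down(w_k))$ is matchable for $t_k$, and its
  bijection and forest are the restrictions of those of $x$. A row of
  $R_0\cap I_k$ reaches $v$ through the link from $n_k$, so $G_x$ also
  joins it to $n_k$. Thus $\sigma_k$ is along $G_{x_k}$, and $x_k$ is
  the cell of $(I_k,a^k)$. By induction, this determines $J$.

  \smallskip
  \textit{Existence.} Let $x_k=(I_k,J_k)$ be the cell of $(I_k,a^k)$,
  and let $J$ be the union of $J_v$ and the $J_k$. Define $m:J\to I$
  by gluing the $m_{x_k}$ and the increasing bijection $J_v\to R_1$.
  Since $\sigma$ is standard,
  \begin{equation}\label{eq:dagger}
    r\in R,\quad r'\notin R,\quad r\in\down(\sigma(r'))
    \quad\Longrightarrow\quad r'<r .
  \end{equation}
  An inversion $(r,r')$ of $\sigma_k$ would have $\sigma_k(r')<n_k$,
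  hence $r'\notin R_0$, and would be an inversion of $\sigma$. So
  $\sigma_k$ is standard, and it is along $G_{x_k}$ by
  Lemma~\ref{along}. In particular,
  \begin{equation}\label{eq:above}
    \down(c)\subseteq\down(\sigma_k(m(c)))\qquad\text{for } c\in J_k .
  \end{equation}

  Let us check that $m^{-1}$ is standard. An inversion could only be
  of the form $(r,m(c))$ with $c\in J_k$ and $r\in R_1\cap\down(c)$.
  But then $m(c)<r$. This is clear if $m(c)\in R_0$, and follows from
  \eqref{eq:dagger} and \eqref{eq:above} otherwise. So $x=(I,J)$ is
  matchable and $m_x=m$.

  Suppose next that $R_0\cap I_k$ contains a row $r$. Then $J_v=v$.
  As $\sigma_k$ is along $G_{x_k}$, we have $n_k\in J_k$ and
  $r\le m(n_k)$. If $m(n_k)$ were not in $R_0$, then \eqref{eq:dagger}
  and \eqref{eq:above} would give $m(n_k)<r$. So $m(n_k)\in R_0$,
  whence $m(n_k)<m(\min v)$ and $n_k$ is linked to $\min v$.

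  If $q\ge|v|$, it follows that $G_x$ joins every row of $R$ to every
  column of $v$, so $\sigma$ is along $G_x$ and $a\in B_{t_x}$. If
  $q<|v|$, then $t_x$ is the disjoint union of the forests of the
  $x_k$ and of a forest on $J_v$. The restrictions of $a$ satisfy the
  required conditions, by the choice of the $x_k$ and of $J_v$.
\end{proof}

\subsection{Grading}

\begin{proposition}\label{graded}
  The poset $N_t$ is graded, with rank function $\rk$.
\end{proposition}
\begin{proof}
  The function $\rk$ is strictly increasing. By
  Proposition~\ref{interval}, it is enough to show that every
  $x'=(I',J')$ other than the maximum lies below an element of rank
  $n-1$.

  Let $S=[n]\setminus I'$, and let $v$ be the vertex containing
  $\min S$. Then $S\cap\down(v)=S\cap v$. Write this set as
  $\{s_1<\cdots<s_k\}$, and put $s_{k+1}=\infty$.

  For $s\in v$, the pair $y(s,d)=([n]\setminus\{s\},[n]\setminus\{d\})$
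  is matchable exactly when $d\in\down(v)$. The greedy rule of
  Lemma~\ref{standard} shows that its bijection $m$ fixes the columns
  outside $\down(v)$, as well as the columns of $v$ larger than
  $\max(s,d)$. If $d\in v$, then $m$ is the identity outside $v$, and
  is the increasing bijection $v\setminus\{d\}\to v\setminus\{s\}$ on
  $v$. In that case the forest of $y(s,d)$ does not depend on
  $s\in v$.

  For $1\le p\le k$, the vector
  $a^p=\un_{J'}+\un_{S\setminus\{s_p\}}$ belongs to
  $B_t([n]\setminus\{s_p\})$. Let $y(s_p,d_p)$ be its cell. As $a^p$
  vanishes at $d_p$, we have $d_p\notin S\setminus\{s_p\}$. Choose the
  smallest $p$ such that $d_p<s_{p+1}$.

  If $p>1$, then $d_{p-1}>s_p$. So $s_{p-1}$ and $s_p$ lie in the
  initial run of $v$ for $y(s_{p-1},d_{p-1})$. The vectors $a^{p-1}$
  and $a^p$ then differ by moving one unit inside a vertex of the
  forest of this pair, which is also the forest of $y(s_p,d_{p-1})$.
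  By uniqueness of cells, $d_p=d_{p-1}>s_p$.

  Whether $p=1$ or $p>1$, the bijection $m_y$ of $y=y(s_p,d_p)$
  therefore fixes $S\setminus\{s_p\}$ pointwise. Applying
  \eqref{eq:shift} in $t_y$ gives
  $\un_{J'}\in B_{t_y}(m_y^{-1}(I'))$. So $x'\le y$ by
  Proposition~\ref{interval}.
\end{proof}

\section{Invariants}\label{sec:invariants}

In this section we finish the proof of Theorem~\ref{main1}.

\subsection{Flag function}

\begin{proposition}
  For every $x\in N_t$, the flag function of $[\hat0,x]$ is
  $\sum_{b\in B_{t_x}}e_b$. In particular, \eqref{eq:flag} holds.
\end{proposition}
\begin{proof}
  Let $x=(I,J)$. We use induction on the number $u$ of variables. For
  $u=1$, only $b=\un_J$ contributes, and both sides are $z_1^{|J|}$.

  Let $u>1$ and write $z'=(z_1,\ldots,z_{u-1})$. Sorting multichains
  by $x'=x_{u-1}$, the flag function is
  \[
    \sum_{x'\le x}z_u^{\rk x-\rk x'}\sum_{a\in B_{t_{x'}}}e_a(z').
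  \]
  Gather the $x'=(I',J')$ according to $S=m_x^{-1}(I\setminus I')$.
  By Proposition~\ref{interval}, and Proposition~\ref{cells} applied
  to the components of $t_x$, this becomes
  \[
    \sum_{S\subseteq J}z_u^{|S|}\sum_{a\in B_{t_x}(J\setminus S)}e_a(z').
  \]
  Put $b=a+\un_S$. By \eqref{eq:shift} and the identity
  $e_k(z',z_u)=e_k(z')+z_ue_{k-1}(z')$, this is
  $\sum_{b\in B_{t_x}}e_b(z',z_u)$.
\end{proof}

In the running example, the flag function is
$e_1^4+6e_2e_1^2+e_2^2+6e_3e_1+2e_4$. The poset $N_t$ has
$1+10+19+10+1=41$ elements and $128$ maximal chains.

The next identity passes from $B_t$ to $P_t$.

\begin{lemma}\label{master}
  For every power series $f=\sum_kf_kz^k$ with $f_0=1$,
  \[
    \sum_{b\in B_t}\prod_{i=1}^n[z^{b_i}]\,(1+z)f(z)=
    \sum_{a\in P_t}\prod_{i=1}^n[z^{a_i}]\,f\Bigl(\frac{z}{1-z}\Bigr).
  \]
\end{lemma}
\begin{proof}
  Expand both sides as sums over $c\in\NN^n$ of multiples of
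  $f_{c_1}\cdots f_{c_n}$. On the left, the multiplicity is the number
  of sets $S$ with $c+\un_S\in B_t$. On the right, it is the sum of
  $\prod_{i\in\supp c}\binom{a_i-1}{c_i-1}$ over the $a\in P_t$ with
  the same support as $c$. These agree by \eqref{eq:shift} and
  Lemma~\ref{count}.
\end{proof}

In the rest of the section, $N$ is any bounded graded poset whose flag
function is $\sum_{b\in B_t}e_b$.

\subsection{Zeta polynomial}

\begin{proposition}
  The posets $N$ and $P_t$ have the same Zeta polynomial.
\end{proposition}
\begin{proof}
  For $u\ge2$, the Zeta polynomial of $N$ at $u$ is
  $\flag_N(1,\ldots,1)$ with $u$ variables, namely
  $\sum_{b\in B_t}\prod_i\binom{u}{b_i}$. By Lemma~\ref{master} for
  $f=(1+z)^{u-1}$, this equals
  \[
    \sum_{a\in P_t}\prod_i\binom{a_i+u-2}{a_i}.
  \]
  As $P_t$ is an order ideal of $\NN^n$, the term indexed by $a$
  counts the multichains of $u-1$ elements of $P_t$ that end at $a$.
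\end{proof}

\subsection{$M$-triangle}

\begin{proposition}\label{Mtriangle}
  The $M$-triangle of $N$ is the transmuted $M$-triangle
  $\overline M_t$ of $P_t$. Moreover,
  $\overline M_t(X,Y)=(XY)^n\,\overline M_t(1/Y,1/X)$.
\end{proposition}
\begin{proof}
  Evaluate $\flag_N$ at one variable $\alpha$, then $u$ variables
  equal to $\beta$, then one variable $\gamma$. With $\zeta$ the zeta
  function of $N$, this gives
  \[
    \sum_{x\le y}\zeta^u(x,y)\,
    \alpha^{\rk x}\beta^{\rk y-\rk x}\gamma^{n-\rk y}
    =\sum_{b\in B_t}\prod_i[z^{b_i}]\,
    (1+\alpha z)(1+\beta z)^u(1+\gamma z).
  \]
  Both sides are polynomials in $u$. At $u=-1$, the power $\zeta^u$
  becomes the Möbius function. Taking $(\alpha,\beta,\gamma)=(XY,Y,1)$
  then gives the $M$-triangle of $N$ on the left, and the left side of
  Lemma~\ref{master} for $f=(1+XYz)/(1+Yz)$ on the right. Since
  \[
    f\Bigl(\frac z{1-z}\Bigr)=1+\sum_{k\ge1}Y(X-1)(1-Y)^{k-1}z^k ,
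  \]
  that lemma yields the expression \eqref{eq:Mbar} for
  $\overline M_t$. The last claim is the symmetry between $\alpha$ and
  $\gamma$.
\end{proof}

\section{Parking and truncated cubes}\label{sec:polytope}

This section proves Theorem~\ref{main2}.

List in lexicographic order the pairs $(i,j)$ with
$j\in\down(i)\setminus\{i\}$. We call them \textit{steps} and number
them $1,\ldots,L$. Given $a\in\NN^n$, hand $a_i$ tokens to each $i$,
and let them park on the spots $1,\ldots,n$ as follows. At time $0$,
every $i$ with $a_i>0$ parks one token on spot $i$. At time $\ell$,
the step $(i,j)$ numbered $\ell$ \textit{offers} spot $j$ to $i$. If
this spot is free and $i$ has a token left, one token parks there.

Let $T_a(j)$ be the time at which spot $j$ is taken, or $\infty$ if it
stays free. Let $P^\ell$ be the set of vectors whose tokens have all
parked by time $\ell$. Clearly $P^0=\{0,1\}^n$.

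\begin{lemma}
  One has $P^L=P_t$.
\end{lemma}
\begin{proof}
  Tokens of $\down(v)$ park in $\down(v)$, so $P^L\subseteq P_t$.
  Suppose that some $i\in v$ still has a token after its last step.
  Then $\down(v)$ is full at that moment. By \eqref{eq:nested} it is
  filled with tokens of elements of $\down(v)$, so
  $a(\down(v))>|\down(v)|$.
\end{proof}

The times $T_a$ tell who owns each parked token, so they determine
$a\in P_t$. We can thus define a partial order by
\[
  a\sqsubseteq b\iff T_b(j)\le T_a(j)\text{ for all } j .
\]
Let $\Lambda^\ell=(P^\ell,\sqsubseteq)$ and $\Lambda_t=\Lambda^L$.

\subsection{Doublings and truncations}

Let $V_j^\ell$ be the set of $a\in P^\ell$ with $T_a(j)=\infty$. It is
the principal ideal generated by $\un_{[n]\setminus\{j\}}$. Let
$U_i^\ell$ be the set of $a\in P^\ell$ such that $T_a(i)=0$, and
$T_a(j)\le s$ for every step $(i,j)$ with number $s\le\ell$. If there
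are $k$ such steps, it is the principal filter generated by
$(k+1)\eps_i$.

\begin{lemma}\label{doubling}
  Let $(i,j)$ be the step numbered $\ell+1$. Then
  $C=U_i^\ell\cap V_j^\ell$ is a non-empty interval, and
  $P^{\ell+1}=P^\ell\sqcup(C+\eps_i)$. The poset $\Lambda^{\ell+1}$ is
  the doubling of $\Lambda^\ell$ at $C$, the lower and upper copies of
  $a\in C$ being $a$ and $a+\eps_i$.
\end{lemma}
\begin{proof}
  The generator of $U_i^\ell$ leaves spot $j$ free, so $C$ is a
  non-empty interval.

  Let $b\in P^{\ell+1}\setminus P^\ell$. Its last token belongs to $i$
  and parks on $j$ at time $\ell+1$. So $a=b-\eps_i$ lies in $P^\ell$
  and has the same history up to time $\ell$. Since $i$ never ran out
  of tokens for $b$, no spot offered to $i$ was left free. Hence
  $a\in C$. Conversely, if $a\in C$, an extra token given to $i$ finds
  no place before time $\ell+1$, and then parks on $j$.

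  The times for $a+\eps_i$ are those for $a$, except that $T(j)$ is
  $\ell+1$ instead of $\infty$. Send an old element $a$ to $(a,0)$ if
  $a\in V_j^\ell$ and to $(a,1)$ otherwise, and send a new element
  $a+\eps_i$ to $(a,1)$. This identifies $\Lambda^{\ell+1}$ with the
  subposet
  \[
    \bigl(V_j^\ell\times\{0\}\bigr)\cup
    \bigl(((P^\ell\setminus V_j^\ell)\cup C)\times\{1\}\bigr)
  \]
  of $\Lambda^\ell\times\{0<1\}$, which is the doubling by definition.
\end{proof}

By Day's theorem \cite{Day}, the finite congruence-uniform lattices
are those obtained from a point by doubling intervals. As $\Lambda^0$
is Boolean, $\Lambda_t$ is a congruence-uniform lattice.

Let us recall the covers in a doubling. The two copies of an element
of $C$ form a cover. An old cover inside $C$ is duplicated. An old
cover entering $C$ from below ends at the lower copy, and one leaving
$C$ upwards starts at the upper copy. The other covers are unchanged.

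\begin{proposition}\label{truncation}
  For $0\le\ell\le L$, there is a flag simple polytope $\Phi^\ell$ of
  dimension $n$, with vertices indexed by $P^\ell$, such that:
  \begin{enumerate}
  \item the sum of coordinates is non-constant on every edge, and
    orients the skeleton as the Hasse diagram of $\Lambda^\ell$;
  \item the sets $U_i^\ell$ and $V_i^\ell$ are the vertex sets of $2n$
    distinct facets;
  \item every $a$ has $\nz(a)$ lower covers.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Start from $\Phi^0=[0,1]^n$. Assume that $\Phi^\ell$ is built, and
  keep the notations of Lemma~\ref{doubling}. The set $C$ is a
  non-empty intersection of two facets, hence a face of codimension
  $2$. Let $\Phi^{\ell+1}$ be obtained by cutting it off with a
  hyperplane very close to it. This is a simple polytope, whose new
  facet is a prism over $C$. On the dual complex the operation is the
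  subdivision of an edge, which preserves flagness \cite{BV}.

  At a vertex $a\in C$, two edges leave $C$. One leaves the filter
  $U_i^\ell$ and stays in $V_j^\ell$, so it descends. The other leaves
  the ideal $V_j^\ell$ and stays in $U_i^\ell$, so it ascends. The
  truncation replaces $a$ by one vertex on each of these edges. Label
  the first one $a$ and the second one $a+\eps_i$. The new edge
  between them ascends from $a$ to $a+\eps_i$. All other edges are
  small perturbations of old edges, and keep their orientations. This
  is exactly the list of covers of the doubling, which proves (1).

  Both copies have as many lower covers as $a$ had. Since $a_i>0$,
  this proves (3).

  The facet $U_i^\ell$ keeps only the upper copies, and $V_j^\ell$
  keeps only the lower copies. Any other old facet contains both
  copies of $a$ or none, according to whether it contained $a$. The
  definitions of the sets $U^{\ell+1}$ and $V^{\ell+1}$ give the same
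  rules, which proves (2).
\end{proof}

We put $\Phi_t=\Phi^L$. This gives part (1) of Theorem~\ref{main2}. In
particular, the $h$-polynomial of $\Phi_t$ is
$\sum_{a\in P_t}X^{\nz(a)}$.

\subsection{$F$-triangle}

The bottom vertex $0$ is the intersection of the facets $V_j=V_j^L$.

\begin{proposition}
  The $F$-triangle of $\Phi_t$ at the vertex $0$ is
  \[
    F_t(X,Y)=\sum_{a\in P_t}
    Y^{n-\haut(a)}X^{\haut(a)-\nz(a)}(1+X)^{\nz(a)} .
  \]
  The conversion \eqref{eq:MF} sends it to $\overline M_t$.
\end{proposition}
\begin{proof}
  A face of $\Phi_t$ is given by its top vertex $a$ and a set of
  descending edges at $a$. Each of the $n$ facets through $a$ misses
  exactly one edge at $a$, and it contains the face if and only if
  this edge is not in the chosen set.

  The vertex $a$ leaves $n-\haut(a)$ spots free, so it lies on that
  many facets $V_j$. These are ideals, so the edges that they miss
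  ascend. There remain $\haut(a)-\nz(a)$ other ascending edges and
  $\nz(a)$ descending edges. This gives the formula.

  Its image under \eqref{eq:MF} is
  \[
    \sum_{a\in P_t}(XY)^{n-\haut(a)}
    \bigl(Y(X-1)\bigr)^{\haut(a)-\nz(a)}(1-Y)^{\nz(a)} .
  \]
  By \eqref{eq:Mbar}, this is $(XY)^n\overline M_t(1/Y,1/X)$. It equals
  $\overline M_t$ by Proposition~\ref{Mtriangle}.
\end{proof}

\subsection{Gamma-triangle}

For $a\in P_t$, let $\pi(a)$ be the set of steps $(i,j)$ at which the
last token of some $i$ with $a_i\ge2$ parks. We call $i$ a
\textit{tail} and $j$ a \textit{head}. A head has $a_j=0$, so the
tails and heads are $2|\pi(a)|$ distinct elements.

Let $\Pi_t$ be the set of values of $\pi$. For $\pi\in\Pi_t$, let
$o(\pi)$ be the number of elements of $[n]$ that are neither tails nor
heads, and are not offered to any tail before its step in $\pi$.

\begin{proposition}
  The coefficient $\gamma_{p,q}$ of the Gamma-triangle is the number
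  of $\pi\in\Pi_t$ such that $|\pi|=p$ and $o(\pi)=q$.
\end{proposition}
\begin{proof}
  Put $W=1+X(Y-1)$. By \eqref{eq:HM} and \eqref{eq:Mbar}, the
  $H$-triangle is
  \[
    H_t=\sum_{a\in P_t}X^{\nz(a)}W^{n-\haut(a)} .
  \]
  Fix $\pi=\pi(b)$, and let $Z$ be any set of elements that are
  neither tails nor heads. We claim that exactly one $a\in P_t$ has
  $\pi(a)=\pi$ and $\{k:a_k=1\}=Z$.

  Its history is forced: the tails and $Z$ are occupied at time $0$,
  and each tail takes every free spot offered to it, up to its step in
  $\pi$ included. We must only check that the head $j$ is still free
  at the step $(i,j)\in\pi$. Otherwise, $j$ would have been offered
  earlier to another tail $i'$, before the step of $i'$ in $\pi$. But
  then $i'$ would also have taken it in the history of $b$, which is
  absurd.

  This element has $\nz(a)=|\pi|+|Z|$. Its free spots are those of the
  $o(\pi)$ elements above that are not in $Z$. Summing over $Z$ and
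  using $X+W=1+XY$, we find
  \[
    H_t=\sum_{\pi\in\Pi_t}
    X^{|\pi|}(1+XY)^{o(\pi)}(1+X)^{n-2|\pi|-o(\pi)} .\qedhere
  \]
\end{proof}

This ends the proof of Theorem~\ref{main2}. In the running example,
the non-zero coefficients are $\gamma_{0,4}=\gamma_{2,0}=1$ and
$\gamma_{1,0}=\gamma_{1,1}=\gamma_{1,2}=2$.

\section{Corollas and Hochschild polytopes}\label{sec:corollas}

Let $t_n$ be the corolla with root $\{n\}$ and leaves
$\{1\},\ldots,\{n-1\}$. Its matchable pairs are $(S,S)$ and
$(S\cup\{c\},S\cup\{n\})$, where $S\subseteq[n-1]$ and
$c\in[n]\setminus S$. Their sets $G_x$ are respectively
\begin{equation}\label{eq:corolla}
  \{(k,k):k\in S\}\quad\text{and}\quad
  \{(k,k):k\in S\}\cup\{(c,n)\}\cup\{(k,n):k\in S,\ k<c\}.
\end{equation}

\begin{proposition}\label{no_lattice}
  No graded lattice has $M$-triangle $\overline M_{t_3}$. In
  particular, no lattice is a transmuted partner of $P_{t_3}$.
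\end{proposition}
\begin{proof}
  By \eqref{eq:corolla}, the poset $N_{t_3}$ has five elements of rank
  $1$ and five of rank $2$. The latter cover $2,2,3,3,3$ elements. So
  the coefficients of $XY$, $X^2Y^2$ and $XY^2$ in
  $\overline M_{t_3}$ are $5$, $5$ and $-13$.

  Any graded poset with this $M$-triangle therefore has five elements
  of rank $1$, and five elements of rank $2$ covering
  $d_1,\ldots,d_5$ elements, with $\sum d_i=13$. In a lattice, two
  elements have at most one common upper cover, so
  $\sum\binom{d_i}2\le\binom52=10$. But $\binom d2\ge2d-3$ for every
  integer $d$, whence $\sum\binom{d_i}2\ge11$.
\end{proof}

The \textit{Hochschild lattice} \cite{Com} is the set of words
$\omega\in\{0,1,2\}^n$ with $\omega_1\ne2$ and no letter $1$ after a
letter $0$, ordered letter by letter. Its Hasse diagram is the
skeleton of the Hochschild polytope, which is simple \cite{Com,PP}.

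Label each cover $\omega\lessdot\omega'$ by the least $\lambda$ such
that $\omega\vee\lambda=\omega'$. Let $\omega^\uparrow$ be the join of
$\omega$ and its upper covers, and let $\Psi(\omega)$ be the set of
labels of the covers in $[\omega,\omega^\uparrow]$. The sets
$\Psi(\omega)$, ordered by inclusion, form the core-label-order of the
dual lattice.

The next statement proves the two predictions made in \cite{Cha} about
the $F$-triangle and the core-label-order in the Hochschild case.

\begin{theorem}
  The lattice $\Lambda_{t_n}$ is the Hochschild lattice, and
  $\Phi_{t_n}$ is combinatorially the Hochschild polytope. So the
  $F$-triangle of this polytope at its bottom vertex converts into
  $\overline M_{t_n}$. The core-label-order of the dual Hochschild
  lattice is isomorphic to $N_{t_n}$, hence is a transmuted partner of
  $P_{t_n}$.
\end{theorem}
\begin{proof}
  The steps are $(n,1),\ldots,(n,n-1)$. For $a\in P_{t_n}$, put
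  $\omega_1=1$ if $a_n>0$ and $\omega_1=0$ otherwise. For $j<n$, put
  $\omega_{j+1}=2$, $1$ or $0$ according to whether $T_a(j)$ is $0$,
  $j$ or $\infty$. This is an isomorphism from $\Lambda_{t_n}$ to the
  Hochschild lattice. A simple polytope is determined combinatorially
  by its skeleton \cite{BM}, so the claims on the polytope follow from
  Theorem~\ref{main2}.

  Joins are computed letter by letter, and there are two kinds of
  covers. One may change the first $0$, in position $j$, into $1$; the
  label is $\alpha_j=1^j0^{n-j}$. Or one may change into $2$ a smaller
  letter in position $j\ge2$ that is not the first $0$; the label is
  $\beta_j=0^{j-1}20^{n-j}$.

  Let $z$ be the position of the first $0$ in $\omega$, if there is
  one, and let $S=\{j\ge2: j\ne z,\ \omega_j\ne2\}$. These data
  determine $\omega$, and are only constrained by $z\notin S$. The
  word $\omega^\uparrow$ has the letter $1$ in positions $1$ and $z$,
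  and $2$ elsewhere. Hence
  \[
    \Psi(\omega)=\{\beta_j:j\in S\}\cup\{\alpha_z\}
    \cup\{\alpha_j:j\in S,\ j>z\},
  \]
  where only the first set is present if $z$ does not exist. Renaming
  $\beta_j$ as $(n+1-j,n+1-j)$ and $\alpha_j$ as $(n+1-j,n)$ gives
  exactly the sets \eqref{eq:corolla}.
\end{proof}

The choice of the dual lattice matters. With the opposite convention,
Mühle \cite{Muh} proved that the core-label-order is a shuffle
lattice. For $n=3$, this is not a partner of $P_{t_3}$, by
Proposition~\ref{no_lattice}.

\appendix

\section{The four triangles}\label{app:triangles}

We use the conventions of \cite{Cha}. The $M$-triangle of a graded
poset is $M=\sum_{x\le y}\mu(x,y)X^{\rk x}Y^{\rk y}$. Lower intervals
of $P_t$ are products of chains, so its $M$-triangle is
$\sum_a(XY)^{\haut(a)}(1-1/X)^{\nz(a)}$. The transmutation of this
polynomial is
\begin{equation}\label{eq:Mbar}
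  \overline M_t=\sum_{a\in P_t}
  \bigl(Y(X-1)\bigr)^{\nz(a)}(1-Y)^{\haut(a)-\nz(a)} .
\end{equation}

The $F$-triangle of a simple polytope of dimension $n$ at a vertex is
the sum of $X^pY^q$ over the non-empty faces, the polytope included.
Here $q$ (resp.\ $p$) counts the facets that contain the face and pass
(resp.\ do not pass) through the chosen vertex. The conversions are
\begin{align}
  M(X,Y)&=(1-XY)^n\,
  F\Bigl(\frac{Y(X-1)}{1-XY},\frac{XY}{1-XY}\Bigr),\label{eq:MF}\\
  H(X,Y)&=\bigl(1+(Y-1)X\bigr)^n\,
  M\Bigl(\frac{Y}{Y-1},\frac{(Y-1)X}{1+(Y-1)X}\Bigr).\label{eq:HM}
\end{align}
The Gamma-triangle \cite{ChaG} consists of the coefficients in the
expansion
\[
  H=\sum_{p,q}\gamma_{p,q}\,X^p(1+XY)^q(1+X)^{n-2p-q}.
\]

\section{Two counting lemmas}

The first lemma is a last-passage decomposition of a lattice path. A
\textit{run} of a set of integers is a maximal interval contained in
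it.

\begin{lemma}\label{one_vertex}
  Let $a\in\NN^s$ have sum $q<s$. There is a unique $J\subseteq[s]$
  such that $a$ vanishes outside $J$, that $a(\rho)=|\rho|$ for every
  run $\rho$ of $J$, and that $a(\rho')\le|\rho'|$ for every initial
  segment $\rho'$ of a run not containing $1$.
\end{lemma}
\begin{proof}
  Put $h(k)=a_1+\cdots+a_k-k$. This path goes from $h(0)=0$ to
  $h(s)=q-s$, and descends by at most one at each step. The complement
  of $J$ must have $s-q$ elements $g_1<\cdots<g_{s-q}$. The conditions
  say that, for every $\ell$, one has $h(g_\ell-1)=1-\ell$ and
  $h(k)\le-\ell$ for all $k\ge g_\ell$. This holds exactly when
  $g_\ell-1$ is the last time at which $h$ takes the value $1-\ell$.
  These last times exist and increase with $\ell$.
\end{proof}

The second lemma can be deduced from \cite{Oh}. For arbors there is a
short direct proof.

\begin{lemma}\label{count}
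  For $c\in\NN^n$, the number of sets $I$ such that $c\in B_t(I)$ is
  \[
    \sum_{\substack{a\in P_t\\ \supp a=\supp c}}\
    \prod_{i\in\supp c}\binom{a_i-1}{c_i-1}.
  \]
\end{lemma}
\begin{proof}
  Let $i_1\le\cdots\le i_k$ be the list in which each $i$ occurs $c_i$
  times. The sum counts the sequences of positive integers
  $(\alpha_1,\ldots,\alpha_k)$ such that
  $\sum_p\alpha_p\eps_{i_p}\in P_t$.

  Given positive integers $\alpha_p$, let $p=1,\ldots,k$ in turn take
  the $\alpha_p$ smallest elements of $\down(i_p)$ not yet taken. As
  in Lemma~\ref{standard}, this is possible exactly when
  $\sum_p\alpha_p\eps_{i_p}\in P_t$. Let $r_p$ be the largest element
  taken by $p$, and let $I=\{r_1,\ldots,r_k\}$. Then $r_p\mapsto i_p$
  is an assignment, so $c\in B_t(I)$. Moreover,
  \begin{equation}\label{eq:rp}
    r_p=\min\bigl((I\cap\down(i_p))\setminus\{r_1,\ldots,r_{p-1}\}\bigr),
  \end{equation}
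  so $I$ determines the $r_p$, and then the $\alpha_p$.

  Conversely, if $c\in B_t(I)$, then \eqref{eq:rp} defines
  $r_1,\ldots,r_k$, by Lemma~\ref{standard}. Let each $p$ in turn take
  all remaining elements of $\down(i_p)$ that are at most $r_p$. The
  element $r_p$ was not taken by some $p'<p$, as this would contradict
  the minimality of $r_{p'}$. So $p$ takes $\alpha_p\ge1$ elements,
  the largest being $r_p$. The two constructions are mutually inverse.
\end{proof}

\begin{thebibliography}{ChaG}

\bibitem[AC]{AC} C.~A. Athanasiadis and F.~Chapoton.
  Polytopes and posets associated to preorders. arXiv:2605.26916.

\bibitem[BM]{BM} R.~Blind and P.~Mani-Levitska.
  Puzzles and polytope isomorphisms.
  \textit{Aequationes Math.} 34, 1987.

\bibitem[BV]{BV} V.~M. Buchstaber and V.~D. Volodin.
  Combinatorial $2$-truncated cubes and applications. In
  \textit{Associahedra, Tamari lattices and related structures}.
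  Birkhäuser, 2012.

\bibitem[Cha]{Cha} F.~Chapoton.
  On posets and polytopes attached to arbors. arXiv:2503.04247.

\bibitem[ChaG]{ChaG} F.~Chapoton.
  A note on gamma triangles and local gamma vectors.
  \textit{Ann. Fac. Sci. Toulouse Math.} 29, 2020.

\bibitem[Com]{Com} C.~Combe.
  A geometric and combinatorial exploration of Hochschild lattices.
  arXiv:2007.00048.

\bibitem[Day]{Day} A.~Day.
  Characterizations of finite lattices that are bounded-homomorphic
  images or sublattices of free lattices.
  \textit{Canad. J. Math.} 31, 1979.

\bibitem[Ehr]{Ehr} R.~Ehrenborg.
  On posets and Hopf algebras. \textit{Adv. Math.} 119, 1996.

\bibitem[Hof]{Hof} A.~J. Hoffman.
  On simple linear programming problems. In \textit{Convexity},
  Proc. Sympos. Pure Math. VII, 1963.

\bibitem[LT]{LT} F.~Liu and J.~Tang.
  Proofs of four generating function conjectures for arbor polytopes.
  arXiv:2605.08968.

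\bibitem[Muh]{Muh} H.~Mühle.
  Hochschild lattices and shuffle lattices. arXiv:2008.13247.

\bibitem[Oh]{Oh} S.~Oh.
  Generalized permutohedra, $h$-vectors of cotransversal matroids and
  pure O-sequences. \textit{Electron. J. Combin.} 20, 2013.

\bibitem[OT]{OT} H.~Ohsugi and A.~Tsuchiya.
  Reflexive polytopes arising from bipartite graphs with
  $\gamma$-positivity associated to interior polynomials.
  \textit{Selecta Math.} 26, 2020.

\bibitem[PP]{PP} V.~Pilaud and D.~Poliakova.
  Hochschild polytopes. \textit{Math. Ann.}, 2025.

\bibitem[Rei]{Rei} V.~Reiner.
  Non-crossing partitions for classical reflection groups.
  \textit{Discrete Math.} 177, 1997.

\bibitem[SS]{SS} R.~Simion and R.~P. Stanley.
  Flag-symmetry of the poset of shuffles and a local action of the
  symmetric group. arXiv:math/9806057.

\bibitem[Sta]{Sta} R.~P. Stanley.
  Parking functions and noncrossing partitions.
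  \textit{Electron. J. Combin.} 4(2), 1997.

\bibitem[Tha]{Tha} W.~Thawinrak.
  On support enumerators of polymatroids. arXiv:2611.35499.

\bibitem[Zho]{Zho} Y.~Zhong.
  Gamma-positivity of support enumerators of preorders.
  arXiv:2611.16858.

\end{thebibliography}

\end{document}
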